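\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,slashed,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\bsi}{B_6^{(1/2)}}
\newcommand{\bei}{B_8^{(3/2)}}
\newcommand{\hbei}{\hat B_8^{(3/2)}}
\newcommand{\epe}{\varepsilon'/\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf\boldmath An Upper Bound on the $\epe$ Parameter $\bei$\\[2mm]
from Large $N$ QCD without Truncation}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Buras and G\'erard obtained the bounds $\bsi\le\bei<1$ from a meson theory
truncated to the pseudoscalars and cut off near $1\gev$. We derive a stronger
bound on $\bei$ that needs neither the truncation nor the cut-off. In QCD the
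non-factorizable contraction of the operator $Q_8$ with two pseudoscalar sources
is a squared norm, for any number of colours $N$ and any common quark mass. At
$\ord(p^2/N)$ this contraction depends on a single low-energy constant, which
also fixes the non-factorizable part of $\langle Q_8\rangle_2$. Using the
inequality at the $SU(3)$-symmetric meson mass of $411\mev$ we find
$\bei\le0.82$, and using it at the kaon mass $\bei\le0.76$. Both numbers hold up
to higher orders in the chiral and $1/N$ expansions, which we estimate at $0.1$.
The lattice value is $0.70\pm0.04$ at $3\gev$. We give the resulting limit on the
electroweak penguin contribution to $\epe$. The argument does not bound $\bsi$,
and we identify the additional assumption on which a bound on $\bsi$ rests.
\end{abstract}

\tableofcontents

\section{Introduction}

Direct CP violation in $K\to\pi\pi$ decays has been measured for more than
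twenty years, with the result \cite{PDG}
\be
{\rm Re}(\epe)=(16.6\pm2.3)\times10^{-4}.
\ee
The Standard Model (SM) prediction is much less precise. It is a difference of
two contributions, each governed by one non-perturbative parameter:
\begin{itemize}
\item $\bsi$, which describes the $I=0$ matrix element of the QCD penguin
operator $Q_6$ and raises $\epe$;
\item $\bei$, which describes the $I=2$ matrix element of the electroweak penguin
operator $Q_8$ and lowers $\epe$.
\end{itemize}

Both parameters are normalized to unity in the chiral limit of QCD with a large
number $N$ of colours \cite{largeN}. In the dual approach of Bardeen, Buras and
G\'erard \cite{BBG}, the $1/N$ corrections are computed from meson loops with a
cut-off $\Lambda$. Following earlier indications for $\bei$ \cite{HKPSB}, Buras
and G\'erard \cite{BG} found that these loops lower both parameters and concluded
that
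\be\label{BGbound}
\bsi\le\bei<1 .
\ee

Their calculation keeps the pseudoscalar nonet and the logarithm of $\Lambda$.
The heavier mesons contribute at the same order in $1/N$, and since $m_K$ is not
far below $\Lambda$ the logarithm need not dominate. The concern is a practical
one. Vector and scalar mesons reverse the sign of the correction to $\bsi$ in the
model of \cite{HPdR}, and the 2020 lattice result \cite{RBC20} lies above the
bound on $\bsi$, as discussed in \cite{ABB,Buras26}. The bound on $\bei$ agrees
with lattice QCD \cite{RBC15}. To our knowledge, however, no argument has shown
why the heavier mesons should respect it.

We give such an argument here. It rests on the positivity of the Euclidean QCD
measure, which underlies the inequalities of Weingarten, Witten and Vafa
\cite{Weingarten,Witten83,VW}. It involves no assumption about which resonances
contribute, and it lowers the bound on $\bei$ from $1$ to about $0.8$.

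In Section~\ref{sec:me} we recall the present status and state our results, which
are derived in Section~\ref{sec:der}. Section~\ref{sec:epe} gives their
consequence for $\epe$. In Section~\ref{sec:other} we relate them to earlier work
on QCD inequalities and to other analytic approaches, and we conclude in
Section~\ref{sec:sum}.

\section{Matrix Elements of Penguin Operators}\label{sec:me}

\subsection{Preliminaries}

As products of colour-singlet densities the two operators read
\be
Q_6=-8\sum_{q=u,d,s}(\bar s_Lq_R)(\bar q_Rd_L),\qquad
Q_8=-12\sum_{q=u,d,s}e_q(\bar s_Lq_R)(\bar q_Rd_L).
\ee
We work in the isospin limit, $m_u=m_d=\hat m$, and use the conventions of
\cite{BG}:
\be\label{defB}
\langle Q_6\rangle_0=-h\,r^2(F_K-F_\pi)\bsi,\qquad
\langle Q_8\rangle_2=\frac{h}{2\sqrt2}\,r^2F_\pi\bei,\qquad
r=\frac{2m_K^2}{m_s+\hat m}.
\ee
The factor $h$ normalizes the isospin amplitudes, and the strong phases have been
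removed. Our inputs are \cite{FLAG,PDG}
\be\label{input}
\begin{gathered}
m_\pi=135.0\mev,\qquad m_K=494.6\mev,\qquad F_\pi=130.5\mev,\\
F_K/F_\pi=1.194,\qquad m_s/\hat m=27.23,\qquad f_0(m_\pi^2)=0.983 .
\end{gathered}
\ee
Here $f_0$ is the $K\to\pi$ scalar form factor, obtained from $f_0(0)=0.970$ and
the slope $\lambda_0\simeq0.014$. We abbreviate $\Delta=m_K^2-m_\pi^2$ and
$z=m_\pi^2/m_K^2=0.0745$.

\subsection{Hadronic matrix elements}

The RBC-UKQCD matrix elements \cite{RBC15,RBC20} correspond to \cite{ABB}
\be\label{lattice}
\begin{aligned}
\bsi(1\gev)&=1.49\pm0.25, &\qquad \bsi(4\gev)&=1.11\pm0.20,\\
\bei(1\gev)&=0.85\pm0.05, & \bei(3\gev)&=0.70\pm0.04 .
\end{aligned}
\ee
The analytic estimates of $\bei(1\gev)$, as compiled in \cite{Buras21}, are
$0.80\pm0.10$ in the dual approach \cite{BG} and $0.55\pm0.20$ in chiral
perturbation theory \cite{CGPR}. The first depends on the choice of cut-offs and
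the second on a prescription for unknown counterterms.

Our results concern the scheme-independent parameter
\be\label{Bhat}
\hbei=\lim_{\mu\to\infty}\bei(\mu)
\ee
of the three-flavour theory. At first order in $1/N$ it differs from $\bei(\mu)$
at $\mu=2$--$3\gev$ by about a percent or less (Section~\ref{sec:local}).

Consider QCD with degenerate quarks, and let $m$ be the mass of its lightest
pseudoscalar meson. We will construct a Euclidean Green function $\kappa(m)$ of
$Q_8$ with two properties. First,
\be\label{R1}
\kappa(m)\ge0\qquad\mbox{(exact, for all $m$ and $N$).}
\ee
Second, at leading order in $1/N$ it determines the physical matrix element:
\be\label{R2}
\hbei=0.757+0.168\,\ln\frac{m_K^2}{m^2}-0.168\,\kappa(m)
+\ord\Big(\frac{p^4}{N},\frac1{N^2}\Big),
\ee
where $m$ and $m_K$ both count as $\ord(p)$. The coefficients are known in closed
form in terms of the inputs (\ref{input}). To this order, therefore,
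\begin{align}
\hbei&\le0.82, & m^2&=\tfrac13(2m_K^2+m_\pi^2)=(411\mev)^2,\label{R3}\\
\hbei&\le0.76, & m&=m_K .\label{R4}
\end{align}
The first choice of $m$ is the $SU(3)$-symmetric point with the physical sum of
quark masses. The second is the largest mass at which the chiral expansion is
already needed for the decay itself. We regard (\ref{R3}) as the conservative
form of the bound and discuss its accuracy in Section~\ref{sec:acc}.

\section{Derivations}\label{sec:der}

\subsection{The inequality}\label{sec:ineq}

We work in Euclidean space at $\theta=0$, with Hermitian Dirac matrices and
$P_{R,L}=(1\pm\gamma_5)/2$. Take four distinct flavours $q_1,\dots,q_4$ with a
common mass $m_q>0$, and define
\be\label{Qx}
Q(x)=(\bar q_1P_Rq_2)(x)\,(\bar q_3P_Lq_4)(0),\qquad
P_{ab}=\bar q_a\gamma_5q_b .
\ee
This is the chiral structure of $Q_8$ with the two densities held a distance
$x\neq0$ apart. For a real test function $g$ let
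\be
W_g(x)=\int d^4y\,d^4y'\,g(y)g(y')\,
\langle Q(x)\,P_{23}(y)\,P_{41}(y')\rangle .
\ee
The flavours allow only one Wick contraction, in which a single quark loop passes
through all four bilinears:
\be\label{wick}
\langle Q(x)P_{23}(y)P_{41}(y')\rangle=-\Big\langle\tr\big[P_RS(x,y)\gamma_5
S(y,0)P_LS(0,y')\gamma_5S(y',x)\big]\Big\rangle_A .
\ee
Here $S=(\slashed D+m_q)^{-1}$, the trace runs over colour and spin, and
$\langle\cdots\rangle_A$ is the average over gauge fields. Its weight, including
the quark determinant, is non-negative \cite{Weingarten,VW}.

The propagator obeys $\gamma_5S=S^\dagger\gamma_5$. Integrating over a source
therefore gives
\be
\int d^4y\,g(y)\,S(x,y)\gamma_5S(y,x')=H_g(x,x')\gamma_5,\qquad
H_g=SgS^\dagger=H_g^\dagger .
\ee
We insert this twice into (\ref{wick}) and use $\gamma_5P_L=-P_L$ and
$\gamma_5P_R=P_R$. The result is
\be\label{norm}
W_g(x)=\big\langle\tr\,X_gX_g^\dagger\big\rangle_A\ge0,\qquad
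X_g=P_R\,H_g(x,0)\,P_L .
\ee
No expansion has been made. Renormalizing the densities multiplies $W_g$ by a
positive factor. The inequality also survives any average over $x$ with a
non-negative weight, for instance a Gaussian cut-off on the momentum exchanged
between the two densities.

With $G=(m_q^2-\slashed D^2)^{-1}$ one has
$H_g=G(m_q-\slashed D)g(m_q+\slashed D)G$. The projectors in (\ref{norm}) select
the part that is odd in $\slashed D$, so that
\be\label{Xg}
X_g=-m_q\,P_R\,\big(G\,(\slashed\partial g)\,G\big)(x,0)\,P_L .
\ee
A constant $g$ gives zero. The softest non-trivial choice is linear, and we define
\be\label{W}
W(x)=\sum_{\mu=1}^4W_{g=y_\mu}(x)\ge0 .
\ee
The integrals converge at large distances because the theory has a mass gap.

The link with the $1/N$ expansion is the usual counting of quark loops
\cite{largeN}. A $\Delta I=3/2$ matrix element of $Q_8$ has two kinds of
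contraction. In the first, each density lies on its own quark loop, and the
result factorizes up to relative corrections $\ord(1/N^2)$. In the second, both
densities lie on one loop, as in (\ref{wick}). This contraction is of relative
order $1/N$ and is the entire non-factorizable correction at that order. Its
leading term does not involve the sea quarks, so we are free to study it with four
flavours.

One consequence is immediate. For $g\ge0$ the factorized contraction equals
\be
-\big\langle\tr\,P_RH_g(x,x)\big\rangle_A\,
\big\langle\tr\,P_LH_g(0,0)\big\rangle_A\le0 ,
\ee
because $H_g$ is then a positive operator. Its sign is opposite to that of
(\ref{norm}). For $g=\delta(y_4+\tau)$ and $\tau\to\infty$, the correlator yields
the matrix element between the vacuum and two mesons at threshold \cite{MT}. In
the local limit defined next, the non-factorizable $1/N$ correction to this $I=2$
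matrix element thus opposes the factorized term for every quark mass. The physical
decay has different kinematics, and to reach it we will use (\ref{W}) and chiral
symmetry.

\subsection{The local limit}\label{sec:local}

The product $m_q^2Q(x)$ is finite and scale independent. With four distinct
flavours, its short-distance expansion starts at dimension six. After averaging
over the direction of $x$ and setting $\mu=1/|x|$,
\be
m_q^2\,\overline{Q(x)}=m_q^2(\mu)\Big[\big(1+\ord(\alpha_s)\big)Q(\mu)
+\ord(\alpha_s)\,\tilde Q(\mu)\Big]+\ord(x^2),
\ee
where $\tilde Q$ is the colour-rearranged operator, of the type $Q_7$. The
one-loop anomalous dimensions \cite{BJLW} are
\be
\gamma_{88}=-\frac{6(N^2-1)}{N}=-2\gamma_m,\qquad\gamma_{87}=0,\qquad
\gamma_{77}=\frac6N,\qquad\gamma_{78}=-6 .
\ee
Hence $m_q^2Q$ does not run at leading order, while $m_q^2(\tilde Q-Q/N)$
decreases with $\mu$. The higher-order terms are integrable in $\ln\mu$. It
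follows that $m_q^2\,\overline{Q(x)}$ tends to $\lim_{\mu\to\infty}m_q^2Q(\mu)$ as
$x\to0$. This is the operator whose matrix element defines $\hbei$.

In a scheme that respects factorization, the radiative corrections of leading
order in $N$ are those of the separate densities and cancel in $m_q^2Q$. Therefore
\be
\bei(\mu)-\hbei=\ord(\alpha_s)\,
\frac{\langle Q_7\rangle_2}{\langle Q_8\rangle_2}+\ord(\alpha_s/N).
\ee
Since $\alpha_s=\ord(1/N)$, at first order in $1/N$ the ratio is to be replaced by
its factorized value. Its size is $2\Delta/r^2\simeq0.02$ at $2\gev$.

In $W$ the sources can also approach the operator, and we must check that this
does not spoil the limit. Each source flips chirality on a quark line that begins
and ends with the same chirality. A singular term in which a source is absorbed
must therefore carry a factor $m_q$. The most singular one is
$m_q\,y_\mu|y|^{-6}$ times a current. Its first moment is logarithmic and, compared
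with the leading term (\ref{Wchi}) below, of order $m_q^2=\ord(m^4)$. In the
scale-independent combination $m_q^4W$ its integrand is proportional to
$m_q^4(1/|y|)\sim[\ln(1/|y|)]^{-18/11}$ at large $N$, so the integral over
$\ln|y|$ converges. The region where both sources are absorbed carries
$m_q^6(1/|y|)$ and converges too. The limit $W=\lim_{x\to0}W(x)$ thus exists and
is non-negative.

\subsection{One constant at $\ord(p^2/N)$}\label{sec:one}

At low energies, large $N$ QCD is described by a unitary matrix
$U=\exp(2i\phi/f)$ with the Euclidean Lagrangian
\be
{\cal L}=\frac{f^2}{8}\Tr\big[\partial_\mu U\partial_\mu U^\dagger
-\chi(U+U^\dagger)\big]+\ord(p^4),\qquad\chi=r\,{\rm diag}(m_a).
\ee
The meson $\phi^{ab}$ has squared mass $r(m_a+m_b)/2$ and propagator $D_{ab}$. To
lowest order $f=F_\pi$, and the densities give
\be\label{had}
Q=\Big(\frac{f^2r}{8}\Big)^2U^{\dagger21}U^{43},\qquad
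P_{ab}=\frac{ifr}{2}\,\phi^{ba}.
\ee
In this subsection the labels $1,\dots,4$ may stand for any flavours.

All heavier mesons enter through local operators, which we now classify. In the
single-loop contraction the densities cut the loop into two quark lines. One joins
the left-handed flavours $4$ and $1$, the other the right-handed flavours $2$ and
$3$. A local term therefore has the form $Y_L^{41}Y_R^{23}$, where $Y_L$ and $Y_R$
are matrices in the adjoint representations of the left and right flavour groups.
At $\ord(p^0)$ the only such matrix is the identity. At $\ord(p)$ the only ones
are the currents
\be
J_{L\mu}=\frac{if^2}{4}\,\partial_\mu U\,U^\dagger,\qquad
J_{R\mu}=\frac{if^2}{4}\,\partial_\mu U^\dagger\,U .
\ee
The identity drops out when $q_4\ne q_1$ and $q_2\ne q_3$. In that case exactly
one operator remains at $\ord(p^2)$:
\be\label{ct}
J_{L\mu}^{41}\,J_{R\mu}^{23}.
\ee
Its coefficient does not depend on the quark masses or on the process.

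The other contribution of this order is the Goldstone loop that connects the two
densities. We compute it by the background field method, as in \cite{FG,HKPSB},
but keep its finite part. Write $U=u\,e^{2i\xi/f}u$ with $u=e^{i\phi/f}$. The
action quadratic in $\xi$ is \cite{GL}
\be
{\cal L}^{(2)}=\frac12\Tr\Big[d_\mu\xi\,d_\mu\xi
+\frac14[u_\mu,\xi][u_\mu,\xi]+\frac12\chi_+\xi^2\Big],
\ee
where $u_\mu=-2\partial_\mu\phi/f+\ord(\phi^3)$, $\chi_+=u^\dagger\chi u^\dagger
+u\chi u$, and $d_\mu\xi=\partial_\mu\xi+[\Gamma_\mu,\xi]$ with
$\Gamma_\mu=\ord(\phi^2)$. The non-factorizable loop is
\be\label{loop0}
Q^{\rm NF}=\frac{f^2r^2}{16}\,u^{\dagger2j}u^{\dagger i1}u^{4k}u^{l3}\,
\langle\xi^{ji}(0)\,\xi^{kl}(0)\rangle ,\qquad
\langle\xi^{ji}\xi^{kl}\rangle_{\rm free}=\delta^{jl}\delta^{ik}D_{ji}.
\ee
The indices $k,i$ belong to the left-handed line and $j,l$ to the right-handed
line. At second order in $\phi$, every vertex acts on one line only, with the
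exception of
\be\label{V}
V=\frac1{f^2}\Tr\big(\partial_\mu\phi\,\xi\,\partial_\mu\phi\,\xi\big).
\ee

In both of our applications the right-handed line carries exactly one meson, and
the two flavours on that line are degenerate. A term without $V$ then leaves the
index $j=l$ unchanged and has the same value for both flavours. It is proportional
to $(u^\dagger u)^{23}=0$. The left-handed line carries at most two mesons, so a
single insertion of $V$ gives the complete result:
\be\label{loop}
Q^{\rm NF}=-\frac{r^2}{8}\,\big[u^{4k}u^{\dagger i1}u^{\dagger2j}u^{l3}\big](0)
\int d^4w\,D_{ji}(w)D_{kl}(w)\,\partial_\mu\phi^{ki}(w)\,\partial_\mu\phi^{jl}(w).
\ee

To the order needed, $J_{L\mu}=-(f/2)\,u\,\partial_\mu\phi\,u^\dagger$ and
$J_{R\mu}=(f/2)\,u^\dagger\partial_\mu\phi\,u$. Adding the operator (\ref{ct}) to
(\ref{loop}) is therefore the same as adding a flavour-independent multiple of
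$\delta^4(w)$ to the product of propagators. The sum is finite. It is obtained by
taking the Fourier transform of that product, for mesons $A$ and $B$, to be
\be\label{J}
J_{AB}(t)=\frac1{16\pi^2}\int_0^1dv\,
\ln\frac{\Lambda_8^2}{vm_A^2+(1-v)m_B^2-v(1-v)t-i0}.
\ee
This defines $\Lambda_8$. It is a constant of large $N$ QCD that contains the
effect of all resonances, and it should not be confused with a cut-off.

\subsection{The bound on $\Lambda_8$}

We evaluate $W$ with (\ref{loop}), for degenerate mesons of mass $m$. By
(\ref{had}), the source $\int d^4y\,y_\mu P_{23}(y)$ produces the field
\be
\phi^{23}(w)=\frac{ifr}{2}\int d^4y\,D(w-y)\,y_\mu=\frac{ifr}{2m^2}\,w_\mu ,
\ee
and the other source produces the same field in $\phi^{41}$. The gradients are
constant, so the loop is needed at $t=0$. Summing over $\mu$,
\be\label{Wchi}
W=-\frac{r^2}{8}\cdot4\,\Big(\frac{ifr}{2m^2}\Big)^2J(0)
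=\frac{f^2r^4}{128\pi^2m^4}\,\ln\frac{\Lambda_8^2}{m^2}
\ee
at leading order. We define $\kappa(m)=128\pi^2m^4\,W/(f^2r^4)$, with $f$ and $r$
taken in the chiral limit. Then (\ref{R1}) follows from (\ref{W}), and
\be\label{kappa}
\kappa(m)=\ln\frac{\Lambda_8^2}{m^2}+\ord\Big(\frac{m^2}{M^2},\frac1N\Big)\ge0 .
\ee
Here $M$ is a resonance mass, and logarithms in the remainder are understood. For
$m\to0$ the chiral logarithm in (\ref{Wchi}) has the sign that positivity demands,
which checks the calculation.

\subsection{The $K\to\pi\pi$ matrix element}

The $\Delta I=3/2$ part of $Q_8$ lies in the same isospin multiplet as
$(\bar s_Ld_R)(\bar u_Rd_L)$. By the Wigner--Eckart theorem we can obtain $\bei$
from the $K^+\to\pi^+\pi^+$ matrix element of this operator, as is done on the
lattice \cite{RBC15}. The flavours are $(1,2,3,4)=(s,d,u,d)$. The operator cannot
contract with itself and has no one-meson matrix element.

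The factorized contraction is the product of
$\langle\pi|\bar sd|K\rangle=f_0(m_\pi^2)\,\Delta/(m_s-\hat m)$ and a
pseudoscalar matrix element of modulus $F_\pi m_\pi^2/2\hat m$. In the
normalization (\ref{defB}) it gives
\be\label{BF}
B^{\rm F}=f_0(m_\pi^2)\,\frac{\Delta\,m_\pi^2}{m_K^4}\,
\frac{(m_s+\hat m)^2}{2\hat m\,(m_s-\hat m)}=1.030 .
\ee
All factorizable corrections are contained in the physical inputs. Since
$B^{\rm F}>1$, a negative non-factorizable term would not by itself imply
$\bei<1$.

In the single-loop contraction, the left-handed line carries the kaon and one
pion, and the right-handed line carries the other pion. From (\ref{had}) the
tree-level operator is
\be
Q^{\rm tree}=-\frac{ifr^2}{16}\,\phi^{du}\phi^{us}\phi^{du}.
\ee
In (\ref{loop}) we have $(j,l)=(d,u)$, and the third meson comes either from
$u^{4k}$ or from $u^{\dagger i1}$:
\be
Q^{\rm NF}=-\frac{ir^2}{8f}\int d^4w\,\Big[
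\phi^{du}(0)\,\big(\partial_\mu\phi^{us}\partial_\mu\phi^{du}\,D_KD_\pi\big)(w)
-\phi^{us}(0)\,\big(\partial_\mu\phi^{du}\partial_\mu\phi^{du}\,D_\pi^2\big)(w)\Big].
\ee
On shell, the first product of Euclidean gradients becomes
$-p_K\cdot p_\pi=-m_K^2/2$, with $t=m_\pi^2$ flowing through the loop. The second
becomes $p_\pi\cdot p_\pi'=(m_K^2-2m_\pi^2)/2$, with $t=m_K^2$. Dividing by the
tree amplitude,
\be\label{B8J}
\hbei\,e^{i\delta_2}=B^{\rm F}-\frac1{F_\pi^2}\Big[m_K^2\,J_{K\pi}(m_\pi^2)
+(m_K^2-2m_\pi^2)\,J_{\pi\pi}(m_K^2)\Big].
\ee

There are two independent checks on this formula. The coefficient of
$\ln\Lambda_8^2$ is $-2\Delta/(4\pi F_\pi)^2$, the same as that of the cut-off
logarithm in \cite{BG}. The imaginary part is
$-(m_K^2-2m_\pi^2)\,\sigma/(16\pi F_\pi^2)$ with $\sigma=\sqrt{1-4z}$. This is the
lowest-order $I=2$ phase shift $\delta_2$, as Watson's theorem requires.

At first order in $1/N$, $\hbei$ is the real part of (\ref{B8J}). With
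\be
L=\ln\frac{\Lambda_8^2}{m_K^2},\qquad
A=\ln\frac1z-\sigma\ln\frac{1+\sigma}{1-\sigma}=0.563,
\ee
the integrals (\ref{J}) are
\begin{align}
16\pi^2\,{\rm Re}\,J_{\pi\pi}(m_K^2)&=L+2+A=L+2.563,\\
16\pi^2\,J_{K\pi}(m_\pi^2)&=L+2+\ln\frac1z-\frac{A}{2z}=L+0.820 .
\end{align}
Thus
\be\label{B8}
\hbei=B^{\rm F}-\frac{m_K^2}{(4\pi F_\pi)^2}\,\big[2(1-z)L+c_8\big]
=0.757-0.168\,L ,
\ee
where $m_K^2/(4\pi F_\pi)^2=0.0910$ and
\be
c_8=(1-2z)(2+A)+2+\ln\frac1z-\frac A{2z}=3.00 .
\ee
For massless pions $c_8=3$ exactly. Eliminating $\Lambda_8$ between (\ref{kappa})
and (\ref{B8}) gives (\ref{R2}), and hence the bounds (\ref{R3}) and (\ref{R4}).

\subsection{Accuracy}\label{sec:acc}

The inequality (\ref{R1}) is exact, and the relation (\ref{R2}) is complete at
$\ord(p^2/N)$, the order at which (\ref{BGbound}) was obtained. We have not
bounded the remainder of (\ref{R2}). Our numbers therefore have the same status as
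other positivity constraints on chiral constants, such as those of \cite{CLT}:
they hold as far as the expansion does. We note the following points.
\begin{itemize}
\item The bound improves as $m$ grows, but so does the remainder in (\ref{kappa}).
We therefore never take $m$ above $m_K$. With $m=300\mev$ the bound is $0.92$, and
it stays below unity down to $m=240\mev$.
\item Higher chiral orders should change the non-factorizable term by a fraction
of order $m_K^2/M^2$. Replacing $F_\pi$ by $F_K$ in (\ref{B8}) is a change of this
type. It moves the two bounds to $0.88$ and $0.84$.
\item Corrections of order $1/N^2$ are not included, and their natural size is
$0.1$. The $\eta'$ contribution is negative \cite{HKPSB,BG}, but we have no
inequality for the total. The scale dependence of $\bei$ in (\ref{lattice}) is
mainly of this order. The proper comparison is thus with the highest available
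scale, $3\gev$, where the lattice value satisfies both bounds.
\end{itemize}
From these observations we estimate the uncertainty of (\ref{R3}) and (\ref{R4})
at about $0.1$.

\subsection{The case of $\bsi$}

For $Q_6$ the flavours $2$ and $3$ coincide and are summed. The relevant
single-loop contraction has both sources on the left-handed line and none on the
other. It is a scalar product of two different matrices, so (\ref{norm}) does not
fix its sign. In the classification of Section~\ref{sec:one} it corresponds to the
operator $(J_{L\mu}J_{L\mu})^{41}\delta^{23}$. Chiral symmetry does not relate its
coefficient to that of (\ref{ct}).

We can make the missing input explicit. In the subtraction scheme of \cite{GL},
the coefficient of (\ref{ct}) vanishes at the scale $\nu^2=e\Lambda_8^2$. Define
$\Lambda_6$ in the same way for the new operator. The $\ord(p^0)$ part of $Q_6$ is
proportional to $(UU^\dagger)^{ds}=0$, so its factorizable and non-factorizable
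loops cancel at $\ord(p^2)$. The weak mass term does not contribute on shell. What
remains is the tree term with the constant $L_5$, evaluated at
$\nu^2=e\Lambda_6^2$:
\be
\bsi=\frac{8\Delta\,L_5(\nu)}{F_\pi(F_K-F_\pi)} .
\ee
At first order in $1/N$ the ratio of decay constants is
\be
\frac{F_K}{F_\pi}-1=\frac{8\Delta\,L_5(\nu)}{F_\pi^2}
-\frac12\,(\mu_K+\mu_{s\bar s}-2\mu_\pi),\qquad
\mu_P=\frac{m_P^2}{(4\pi F_\pi)^2}\ln\frac{m_P^2}{\nu^2},
\ee
with $m_{s\bar s}^2=2m_K^2-m_\pi^2$. Eliminating $L_5$ we find
\be\label{B6}
\bsi=1-\frac32\,\frac{F_\pi}{F_K-F_\pi}\,\frac{\Delta}{(4\pi F_\pi)^2}
\Big[\ln\frac{\Lambda_6^2}{m_K^2}+c_6\Big]
=0.74-0.65\,\ln\frac{\Lambda_6^2}{m_K^2},
\ee
where
\be
c_6=1-\frac{(2-z)\ln(2-z)+2z\ln(1/z)}{3(1-z)}=0.41 .
\ee
The coefficient of the logarithm again agrees with \cite{BG}.

If one assumes $\Lambda_6\ge\Lambda_8$, then (\ref{kappa}) at $m=m_K$ gives
$\bsi\le\hbei\le0.76$ at this order, with no free parameter. A calculation with
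one cut-off for both operators builds in an assumption of this kind. We cannot
derive it, and the lattice values (\ref{lattice}) speak either against it or for
large $\ord(p^4/N)$ terms. The latter include the $I=0$ final state interaction
\cite{PPS}. We therefore claim no bound on $\bsi$.

\section{Implications for $\epe$}\label{sec:epe}

In the formula of \cite{ABB}, the electroweak penguins contribute
\be
(\epe)_{\rm EWP}={\rm Im}\lambda_t\,\big[2.27-9.85\,\bei(3\gev)\big],\qquad
{\rm Im}\lambda_t=1.45\times10^{-4}.
\ee
The constant term collects the other electroweak matrix elements, which are taken
from lattice QCD. Identifying $\bei(3\gev)$ with $\hbei$, as is allowed at our
order, the old bound and the two new ones give
\begin{align}
(\epe)_{\rm EWP}&>-11.0\times10^{-4}, & &(\bei<1),\\
(\epe)_{\rm EWP}&\ge-8.4\times10^{-4}, & &(\bei\le0.82),\\
(\epe)_{\rm EWP}&\ge-7.6\times10^{-4}, & &(\bei\le0.76).
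\end{align}
The uncertainty estimated in Section~\ref{sec:acc} corresponds to
$1.4\times10^{-4}$. The central lattice value gives $-6.7\times10^{-4}$.

These limits restrict how much of the QCD penguin contribution the electroweak
penguins can cancel. For given $\bsi$ they are lower bounds on $\epe$. An upper
bound on $\epe$, and with it the tension with the data suggested in \cite{BG},
requires a bound on $\bsi$, which positivity does not supply.

\section{Comments on other approaches}\label{sec:other}

The closest earlier use of QCD inequalities that we know is described by Patel
\cite{Patel}. There the Cauchy--Schwarz inequality is applied to operators of the
form $\Gamma\otimes\Gamma^\dagger$, with both mesons on the same side of the
operator, and gives bounds by vacuum saturation. Patel notes that this inequality
does not strictly hold for the electroweak penguins. We use the same symmetric
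placement of the sources. What we add is that the single-loop contraction of $Q_8$
is a norm by itself, that it is the whole non-factorizable $1/N$ correction, and
that its first moment bounds the one constant needed for the physical decay.

Matrices of the form $SS^\dagger$ also underlie Detmold's inequalities for
multi-pion systems \cite{Detmold}. The idea of constraining chiral constants with
QCD inequalities goes back to Comellas, Latorre and Taron \cite{CLT}, who treated
the strong Lagrangian. The difficulty with eye contractions, which we met for
$Q_6$, is pointed out in the review \cite{NL}.

One-loop chiral corrections to $\langle Q_8\rangle_2$ have been computed before
\cite{HKPSB,CG,PPS}. We derived (\ref{B8J}) in order to have the amplitude and
$\kappa(m)$ in terms of the same constant. In chiral perturbation theory the
unknown counterterms are commonly estimated by varying the subtraction scale
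between $0.6$ and $1\gev$ \cite{CG}. At first order in $1/N$, (\ref{kappa}) says
that the non-factorizable counterterm can vanish only at $\nu\ge\sqrt e\,m$. This
is $0.68\gev$ or $0.82\gev$ for our two choices of $m$, and it excludes the lower
part of that range.

Sum rules determine the matrix elements of $Q_7$ and $Q_8$ in the chiral limit
\cite{KPdR,BGP,PRS}. For $Q_8$ the $1/N$ correction studied here vanishes in that
limit, so those results and ours constrain different terms. For $Q_6$, Hambye,
Peris and de Rafael \cite{HPdR} found that the $\ord(p^4)$ couplings already
oppose the Goldstone contribution to the non-factorizable integrand. This is
consistent with the absence of an inequality for that operator.

\section{Summary and outlook}\label{sec:sum}

We have examined which part of the bounds (\ref{BGbound}) follows from QCD once
all mesons are allowed to contribute. Our findings are these.
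\begin{itemize}
\item The non-factorizable contraction of $Q_8$ with two pseudoscalar sources is a
squared norm, eq.~(\ref{norm}). This holds for any $N$, any common quark mass and
any separation of the densities.
\item At $\ord(p^2/N)$ the inequality bounds the only unknown constant in
$\langle Q_8\rangle_2$. It sharpens $\bei<1$ to $\bei\le0.82$, or to $0.76$ if the
chiral expansion is used up to $m_K$. We estimate the neglected orders at $0.1$.
\item The bound on $\bsi$ involves a second constant, which the inequality leaves
free. The two bounds in (\ref{BGbound}) thus stand on different footings, in line
with the fact that lattice QCD has confirmed only one of them.
\end{itemize}

The bound does not compete with lattice QCD in precision, but it explains why the
$1/N$ correction suppresses $\bei$ whatever the resonances do. It can also be
tested. By (\ref{Xg}), $\kappa(m)$ requires only connected propagators of
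degenerate quarks and no two-pion state. Computing it at a few masses would show
how far the expansion (\ref{kappa}) can be trusted, and through (\ref{R2}) it
would turn the bound into a determination.

\end{document}
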